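\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oo}{\overline{\omega}}
\newcommand{\of}{\overline{f}}
\newcommand{\om}{\overline{\mu}}
\newcommand{\pb}{\phi_{\mathrm b}}
\newcommand{\mb}{\mu_{\mathrm b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
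\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}

\begin{document}
\title[The Aubin path on Fano fibrations]{The Aubin continuity path on non-compact Fano fibrations: maximal existence and cylindrical asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cifarelli, Conlon, and Deruelle introduced an Aubin continuity path for shrinking K\"ahler-Ricci solitons on certain toric blowups of $\C\times D$ and solved it at $t=0$. We show that on any smooth polarised Fano fibration, toric or not, the path has a unique solution below the greatest lower bound on the Bakry-\'Emery Ricci curvature and no solution above it. For a background potential of polynomial growth, the path converges as $t\to1$ whenever a soliton exists. For fibrations over $\C$ that are toric or have K\"ahler-Einstein general fibre, we prove that every solution, including the soliton, is asymptotically cylindrical at an explicit rate.
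\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A \emph{shrinking gradient K\"ahler-Ricci soliton} consists of a K\"ahler form $\omega$ and a real holomorphic gradient vector field $X$ with $\rho_\omega+\frac12\mathcal L_X\omega=\omega$, where $\rho_\omega$ is the Ricci form. The complete ones model Type I singularities of the K\"ahler-Ricci flow. Given a background metric $\omega$ with $\rho_\omega+\frac12\mathcal L_X\omega-\omega=\ddb F$, one looks for a soliton at the end of the Aubin continuity path
\begin{equation}\label{path}
(\omega+\ddb\varphi_t)^n=e^{F+\frac X2\cdot\varphi_t-t\varphi_t}\omega^n,\qquad t\in[0,1].\tag{$\ast_t$}
\end{equation}

Cifarelli, Conlon, and Deruelle \cite[Theorem A]{CCD} set up this path on toric Fano blowups of $\C\times D$, assuming that $D$ is K\"ahler-Einstein and that the flow-lines of $JX$ close. They solved $(\ast_0)$ and showed that the solution is $c_1\log f+c_2+O(f^{-\beta/2})$ for every $\beta<\lambda^D$. Here $f$ is the Hamiltonian of $JX$ and $\lambda^D$ is the first non-zero eigenvalue of the Riemannian Laplacian of $D$. On toric asymptotically conical manifolds, $(\ast_0)$ and openness were treated in \cite{BCD}. For resolutions of cones, the preprint \cite{Pr} removes toricity and runs the path assuming properness of the Ding functional.

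Much has been learnt about $t=1$ by other methods. After the surface case \cite{BCCD}, Collins, Huang, Tong, and Xu \cite{CHTX} constructed a complete soliton on every smooth toric Fano fibration; see also \cite{WZ2}. Every complete soliton lives on a polarised Fano fibration \cite{SZ}, is unique up to biholomorphism \cite{EZ}, and has bounded scalar curvature and a unique tangent cone at infinity \cite{LZ}.

This article concerns the path itself. We determine how far it extends, without toricity or a model at infinity. In the cylindrical case we also find the asymptotics of its solutions for every $t\in[0,1]$.

\subsection{Main results}\label{sec-main}
Let $(\oM,\oo)$ be a compact connected K\"ahler manifold of complex dimension $n$ with a holomorphic Hamiltonian action of a real torus $T$. Let $\pi:\oM\to\P^q$ be holomorphic and equivariant for a diagonal action on $\C^q\subset\P^q$, and suppose that $M:=\pi^{-1}(\C^q)$ is non-empty and non-compact. Write $\pi|_M=(z_1,\dots,z_q)$. Let $X=\nabla\of$ be a vector field with $JX\in\operatorname{Lie}(T)$ and $\frac X2\cdot|z_j|^2=b_j|z_j|^2$, where each $b_j>0$. For $T$-invariant $\phi\in C^\infty(M)$, set
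\[
\omega_\phi:=\oo+\ddb\phi,\qquad f_\phi:=\of+\tfrac X2\cdot\phi,\qquad \MA(\phi):=e^{-f_\phi}\omega_\phi^n,
\]
and let
\[
\cH:=\{\phi\mid\omega_\phi>0\text{ and }f_\phi\to+\infty\text{ at infinity}\}.
\]
The mass of $\MA(\phi)$ is finite and the same for all $\phi\in\cH$ (Section \ref{sec-vol}). We normalise $\of$ so that it equals one.

For a volume form $\mu$, write $\rho(\mu):=-\ddb\log\mu$. Thus $\rho(\MA(\phi))=\rho_{\omega_\phi}+\frac12\mathcal L_X\omega_\phi$. We call $M$ \emph{Fano} if $\frac1{2\pi}[\oo]$ is rational and $\oo|_M=\rho(\om)$ for an invariant volume form $\om\le C(1+|z|)^C\oo^n$ on $M$. This covers the manifolds of \cite{CCD}. It also covers every non-compact smooth polarised Fano fibration in the sense of \cite{SZ}. Indeed, embed the fibration equivariantly in $\P^N\times\C^q$ using sections of $-kK_M$, and let $\oM$ be an equivariant resolution of the closure. For $\oo$ take $\frac1k\omega_{\P^N}+\omega_{\P^q}$ minus a small multiple of a curvature form of an exceptional divisor.

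In the Fano case, fix any $\pb\in\cH$, normalised so that $\mb:=e^{-\pb}\om$ has mass one. Take $\omega:=\omega_{\pb}$ as background metric and $e^F:=\mb/\MA(\pb)$. With $\phi_t=\pb+\varphi_t$, equation \eqref{path} reads
\[
\MA(\phi_t)=e^{-t(\phi_t-\pb)}\mb .
\]
By a \emph{solution} we always mean one with $\phi_t\in\cH$. A complete invariant soliton with vector field $X$ yields a solution of $(\ast_1)$, because its potential is proper \cite{CZ}. Following Sz\'ekelyhidi \cite{Sz}, define
\[
R(M,X):=\sup\{t\in[0,1]\mid \rho_{\omega_\phi}+\tfrac12\mathcal L_X\omega_\phi\ge t\omega_\phi\text{ for some }\phi\in\cH\}.
\]

\begin{mtheorem}\label{thmA}
Let $M$ and $X$ be as above. Then:
\begin{enumerate}
\item Let $\mu$ be a smooth positive invariant volume form on $M$ of mass one with $\mu/\oo^n\in L^p(\oo^n)$ for some $p>1$. Then $\MA(\phi)=\mu$ for some $\phi\in\cH$, unique up to a constant. The existence statement is false for $p=1$.
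\end{enumerate}
Assume that $M$ is Fano, and let $\pb\in\cH$ be arbitrary. Then:
\begin{enumerate}\setcounter{enumi}{1}
\item \eqref{path} has a solution for $t=0$ and for all $0<t<R(M,X)$, and has none for $t>R(M,X)$. For $0<t<1$ there is at most one solution. It depends continuously on $t\in(0,R(M,X))$ in $C^\infty_{\rm loc}$.
\item If $(\ast_1)$ has a solution, then $R(M,X)=1$. If in addition $\pb\le C(1+|z|)^C$, then $\varphi_t$ converges in $C^\infty_{\rm loc}$ to a solution of $(\ast_1)$ as $t\to1$.
\end{enumerate}
\end{mtheorem}

Now let $q=1$ and $n\geq2$, and suppose that $D:=\{z=1\}$ is connected. Let $T_D\subset T$ be its stabiliser. We say that a Fano $M$ is of \emph{cylindrical type} if $D$ carries a $T_D$-invariant soliton $\rho_{\omega_D}+\frac12\mathcal L_Y\omega_D=\omega_D$ with $JY\in\operatorname{Lie}(T_D)$. This is automatic if $D$ is K\"ahler-Einstein \cite{BM}, or if $M$ is toric and $T$ is the full torus \cite{WZ1}.

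The flow of $(X-Y)^{1,0}$ for complex time $\zeta$ defines a covering $\C\times D\to\{z\ne0\}$. Its deck group is generated by $(\zeta,p)\mapsto(\zeta+2\pi i/b_1,\sigma p)$ for some $\sigma\in T_D$. Put
\[
\tau:=\zeta+\bar\zeta,\qquad y:=e^\tau=|z|^{2/b_1},\qquad\widehat\omega:=\ddb y+\omega_D .
\]
Then $\frac X2=\partial_\tau+\frac Y2$, and $\widehat\omega$ is a soliton on a flat $D$-bundle over a two-dimensional cone with radius $r=\sqrt{2y}$. We write $\vartheta=\cO(y^{-\delta})$ if $|\nabla_D^i\partial_\tau^j\vartheta|=O(y^{-\delta})$ for all $i,j$. This implies the same bound on $|\nabla^i\mathcal L_X^{(j)}\vartheta|_{\widehat\omega}$. Let $\Lambda_t$ be the smallest eigenvalue greater than $t$ of $-(\Delta_{\omega_D}-\frac Y2)$ on $JY$-invariant functions, where $\Delta_{\omega}=\tr_\omega\ddb$.

\begin{mtheorem}\label{thmB}
Let $M$ be of cylindrical type. Then:
\begin{enumerate}
\item One can choose $\pb=O(1+y)$ so that $\omega=\widehat\omega$ and $F$ is constant outside a compact set.
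\item With this choice, every solution of \eqref{path} defines a complete metric, and outside a compact set
\begin{align*}
\varphi_0&=c_1\log y+c_2+\cO(y^{-\Lambda_0}),\\
\varphi_t&=c_1y^t+c_2+\cO(y^{t-1})\qquad\text{if }0<t<1,\\
\omega+\ddb\varphi_1&=c\,\ddb y+\omega_D'+\ddb\vartheta,\qquad\vartheta=\cO(y^{1-\Lambda_1}).
\end{align*}
Here $c_1,c_2\in\R$, $c>0$, and $\omega_D'$ is a soliton on $D$ with vector field $Y$.
\item $R(M,X)>0$, and for $t\in[0,1)$, \eqref{path} has a solution if and only if $t<R(M,X)$.
\end{enumerate}
\end{mtheorem}

Together with \cite[Theorem 1.2]{CHTX}, this gives the whole path in the setting of \cite{CCD}.

\begin{mcor}\label{corC}
Let $M$ be a smooth toric Fano fibration over $\C$ of dimension $n\ge2$, for instance one of the blowups of $\C\times D$ in \cite{CCD}, and let $X$ be its soliton vector field. Then \eqref{path} has an asymptotically cylindrical solution, as in Theorem \ref{thmB}, for every $t\in[0,1]$. These solutions converge to a complete soliton as $t\to1$. It is not required that $D$ be K\"ahler-Einstein or that the flow-lines of $JX$ close.
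\end{mcor}

If $D$ is K\"ahler-Einstein, then $\lambda^D=2\Lambda_0$. So already at $t=0$, Theorem \ref{thmB} removes toricity and the closedness of the flow-lines from \cite[Theorem A(v)]{CCD}, and it reaches the endpoint $\beta=\lambda^D$. For the soliton of \cite{BCCD} we have $D=\P^1$ and $\Lambda_1=3$, so the metric approaches its model at rate $r^{-4}$.

The monodromy $\sigma$ can be non-trivial even when the flow-lines close. For the soliton of \cite{BCCD} it is the rotation of $\P^1$ of order two. In such cases the product structure of the end in \cite{CCD} should be read on a cover, which makes no difference for invariant functions.

We do not claim a new existence result at $t=1$. Outside the cylindrical case, we do not address completeness of the solutions, positivity of $R(M,X)$, or the value $t=R(M,X)$.

For compact manifolds, Theorem \ref{thmA}(i) is due to Yau \cite{Y} and Zhu \cite{Z}. The prototypes of parts (ii) and (iii) are in \cite{Sz} and \cite{BM,TZ}. We end this section with the main points of the proof and the origin of the tools.
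\begin{itemize}[leftmargin=*]
\item Toricity enters \cite{CCD} through the lower bound on the solution. We obtain this bound from envelopes on $\oM$, in the spirit of Guedj and Lu \cite{GL}. On the contact set, the term $X\cdot\phi$ is automatically bounded.
\item Our second order estimate is local. The cut-off function is built from the unknown Hamiltonian $f_\phi$, which becomes possible after a Pogorelov-type estimate for $|X|$. The right-hand side is absorbed as in P\u aun \cite{P}.
\item For $t>0$ we use the Ricci iteration \cite{Ru,BBEGZ} and Berndtsson's convexity theorem \cite{Bern,BP}, so no linear theory is needed. Convexity of the Ding functional on Fano fibrations was developed for potentials of quadratic growth in \cite{E,EZ}.
\item The asymptotics are proved after the solution has been found. A partial Legendre transform, as in La Nave and Tian \cite{LT}, turns the equation into a time-averaged twisted K\"ahler-Ricci flow on $D$. We show that the Ding functional of $D$ is almost monotone along it, and then use a barrier adapted from Guedj and Zeriahi \cite{GZ}.
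\end{itemize}

\subsection{Outline of paper}
Section \ref{sec-pre} contains preliminaries and Section \ref{sec-est} the a priori estimates. Theorem \ref{thmA} is proved in Sections \ref{sec-Ai} and \ref{sec-Aii}. The background metric is built in Section \ref{sec-back}. Section \ref{sec-asy} deals with the asymptotics and completes the proofs of Theorem \ref{thmB} and Corollary \ref{corC}.

\section{Preliminaries}\label{sec-pre}

\subsection{Hamiltonian potentials}
Write $V:=\frac X2$, let $\gamma_s$ be its flow, and put $\ell:=\log(1+|z|^2)$ and $b_{\min}:=\min b_j$. Then $V\ell\ge b_{\min}/2$ on $\{\ell\ge1\}$. For $j\ge0$, the form $\omega_{j\ell}$ extends to a K\"ahler form on $\oM$ with Hamiltonian $f_{j\ell}$. For $j\in\mathbb N$, let $\cP_j$ be the set of functions $j\ell+v$ with $v$ bounded, invariant, and $\omega_{j\ell}$-plurisubharmonic (psh) on $\oM$. A \emph{potential} is a smooth invariant $\phi$ on $M$ with $\omega_\phi>0$. For example, $|z|^2\in\cH$.

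Set
\[
\phi_{[s]}:=\phi\circ\gamma_s+\int_0^s\of\circ\gamma_{s'}\,ds',\qquad\text{so that}\qquad\partial_s\phi_{[s]}=f_\phi\circ\gamma_s=f_{\phi_{[s]}}.
\]
With $s=\zeta+\bar\zeta$, the form $\oo+\ddb\phi_{[s]}$ on $\C\times M$ is the pullback of $\omega_\phi$ under the flow of $X^{1,0}$. Hence $\phi_{[s]}$ is $\oo$-psh on $\C\times M$, and convex in $s$, whenever $\omega_\phi\ge0$.

\begin{lemma}\label{ham}
\begin{enumerate}
\item If $\phi$ is smooth and invariant with $\omega_\phi\ge0$, then $f_\phi\circ\gamma_s$ is non-decreasing in $s$, and its limit as $s\to-\infty$ lies in $[\min\of,\max\of]$.
\item If $\phi\in\cP_j$ is $C^1$, then $\min f_{j\ell}\le f_\phi\le\max f_{j\ell}$.
\item If $\phi\in\cH$, then $\phi-j\ell\to+\infty$ at infinity for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity is the convexity of $\phi_{[s]}$. Backward orbits are relatively compact in $M$, so $f_\phi-\of=V\phi$ has average zero along them. This gives (i). The same argument on $\oM$, in both directions, gives (ii). For (iii), note that $V(\phi-j\ell)\ge1$ outside a compact set.
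\end{proof}

\subsection{The weighted volume and the energy}\label{sec-vol}
Let $G$ be a smooth function vanishing on $[a,\infty)$. Let $\phi_s$ be a path of potentials whose sets $\{f_{\phi_s}\le a\}$ lie in a fixed compact set. For a linear path this holds as soon as it holds at the endpoints. Integration by parts gives, for any smooth invariant $\eta$,
\begin{equation}\label{ibp}
\frac d{ds}\int_M\eta\,G(f_{\phi_s})\omega_{\phi_s}^n=-\int_M\operatorname{Re}\langle\partial\eta,\partial\dot\phi_s\rangle_{\omega_{\phi_s}}G(f_{\phi_s})\omega_{\phi_s}^n .
\end{equation}
The same identity holds on $\oM$ for every $G$.

Taking $\eta=1$ shows that the measure $(f_\phi)_*\omega_\phi^n$ does not depend on $\phi\in\cH$. For large $k$, it agrees with $(f_{k\ell})_*\omega_{k\ell}^n$ on $(-\infty,kb_{\min}/4)$, and the latter has mass $O(k^n)$. Hence $\MA(\phi)$ has finite mass, and with our normalisation $\int\MA(k\ell)\to1$. Moreover,
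\begin{equation}\label{moment}
\int_Me^{f_\phi/2}\MA(\phi)\le C
\end{equation}
for all $\phi\in\cH$, and for all $\phi=k\ell+v$ with $v$ a smooth invariant K\"ahler potential for $\omega_{k\ell}$ on $\oM$, uniformly in $k$.

Fix such functions $G_i$ with $0\le G_i(x)\uparrow e^{-x}$. The right-hand side of \eqref{ibp} is symmetric in $\eta$ and $\dot\phi_s$. So there is a functional $E_i$ on $\cH$, defined up to a constant, with differential $G_i(f_\phi)\omega_\phi^n$. It is non-decreasing, and it is concave by \eqref{ibp}.

\subsection{Pluripotential theory on compact manifolds}
We use the following results on a compact K\"ahler manifold $(N,\theta)$ of dimension $m$. Below, $v$ is bounded and $\theta$-psh, and $\theta_v:=\theta+\ddb v$.
\begin{enumerate}[label=(P\arabic*)]
\item \cite{K1,K2} If $\theta_v^m=g\theta^m$ and $p>1$, then $\osc v$ is bounded in terms of $\|g\|_{L^p}$, and $\osc v\to0$ as $g\to1$ in $L^p$.
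\item \cite[Sections 1 and 2]{BBEGZ} If $\max v=0$, then for every $A$ the integral $\int e^{-Av}\theta^m$ is bounded in terms of the energy $\int(-v)\theta_v^m$. The energy is bounded in terms of $\int g\log(1+g)\theta^m$.
\item \cite{Ber} If $h$ is smooth, then the largest $\theta$-psh function $v\le h$ has bounded Laplacian, and $\theta_v^m=\mathbf 1_{\{v=h\}}\theta_h^m$.
\item \cite[Section 2]{BWN} Suppose that $\frac1{2\pi}[\theta]$ is rational. The weighted Monge-Amp\`ere operator $e^{-f_v}\theta_v^m$ and its primitive, the weighted energy, extend to bounded invariant $v$. The weighted energy is non-decreasing, concave, upper semicontinuous in $L^1$, and affine along weak geodesics.
\end{enumerate}
Here the weak geodesic $(v_s)$ from $v_0$ to $v_1$ is the largest $\theta$-psh function on $\{0<s=\zeta+\bar\zeta<1\}\times N$ below $(1-s)v_0+sv_1$. It is convex and uniformly Lipschitz in $s\in[0,1]$.

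\subsection{Envelopes and truncations}
Let $\phi$ be a potential with $\phi-j\ell\to+\infty$. Define $P_j\phi:=j\ell+v$, where $v$ is the largest $\omega_{j\ell}$-psh function on $\oM$ below $\phi-j\ell$. The competitors are uniformly bounded above. So we may replace the obstacle by a smooth function on $\oM$ and apply (P3). Thus $P_j\phi\in\cP_j$ is $C^1$, it has the same differential as $\phi$ on the contact set, and
\begin{equation}\label{env}
\MA(P_j\phi)=\mathbf 1_{\{P_j\phi=\phi\}}\MA(\phi).
\end{equation}

\begin{lemma}\label{trunc}
Let $\phi\in\cH$.
\begin{enumerate}
\item $P_j\phi$ increases with $j$, and equals $\phi$ on any given compact set for large $j$.
\item If $\phi\le N$ on a set of $\oo^n$-measure at least $N^{-1}$, then $\phi\le C$ on $\{\ell\le c\}$, where $C,c>0$ depend only on $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\ge a_0:=2\max|\of|+1$, put $\phi^a:=\inf_{s\le0}(\phi_{[s]}-as)\le\phi$. This is $\oo$-psh by Kiselman's minimum principle \cite{Ki}. By Lemma \ref{ham}(i), $\phi^a=\phi$ on $\{f_\phi\le a\}$, and
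\begin{equation}\label{ray}
\phi^a(\gamma_sp)=\phi(p)+\int_0^s(a-\of(\gamma_{s'}p))\,ds'\qquad\text{if }f_\phi(p)=a,\ s\ge0 .
\end{equation}
With $\kappa:=4/b_{\min}$, it follows that $\phi^a-j\ell$ is bounded above for $j\ge\kappa a$. It therefore extends to an $\omega_{j\ell}$-psh function on $\oM$, and $\phi^a\le P_j\phi$. In the same way $P_j\phi\le P_{j+1}\phi$. This proves (i).

The function $a^{-1}\phi^a-\kappa\ell$ is $\omega_{\kappa\ell}$-psh and is at most $N$ on a set of measure $N^{-1}$. By $L^1$-compactness, it is bounded above by some $C_1(N)\geq0$ independent of $a$. Let $s:=2(C_1+\kappa)$, choose $c$ with $\gamma_s\{\ell\le c\}\subset\{\ell\le1\}$, and let $\ell(p)\le c$. If $f_\phi(p)\le a_0$, then $\phi(p)=\phi^{a_0}(p)\le a_0(C_1+\kappa)$. Otherwise take $a=f_\phi(p)$ in \eqref{ray}. This gives $\phi(p)+as/2\le a(C_1+\kappa)$, that is, $\phi(p)\le0$.
\end{proof}

\section{A priori estimates}\label{sec-est}

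\subsection{A priori lower bound}

\begin{prop}\label{C0}
Let $\phi$ be a potential with $\MA(\phi)=g\,\oo^n$ and $\|\phi\|_{L^1(K)}\le N_K$ for every compact $K\subset M$. Assume either that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|g\|_{L^p}\le N$ for some $p>1$, or that
\item $\int g\log(1+g)\,\oo^n\le N$ and $g\le Ne^{N\ell-t\phi}$ for some $t\in[\frac12,1]$.
\end{enumerate}
If $j\ge2N$ and $\phi-j\ell\to+\infty$, then $\phi\ge j\ell-C_j$, where $C_j$ depends only on $j$, $p$, $N$, and $(N_K)$.
\end{prop}
\begin{proof}
Write $P_j\phi=j\ell+v$ and $\Gamma=\{P_j\phi=\phi\}$. By \eqref{env} and Lemma \ref{ham}(ii),
\begin{equation}\label{contact}
(\omega_{j\ell}+\ddb v)^n\le C_j\mathbf 1_\Gamma\,g\,\oo^n .
\end{equation}
The left-hand side has fixed mass and $g$ is uniformly integrable, so $\Gamma$ has volume at least some $c_j>0$. Choose a compact $K$ whose complement has volume less than $c_j/2$. The $L^1$-bound gives a point of $\Gamma\cap K$ where $\phi\ge-C_j$. Hence $\max v\ge-C_j$.

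In case (a), (P1) bounds $\osc v$. In case (b), the density in \eqref{contact} is at most $C_je^{-tv}\le C_j'e^{-(v-\max v)}$. This is bounded in $L^2$ by \eqref{contact} and (P2), so (P1) applies again. In both cases $\phi\ge P_j\phi\ge j\ell-C_j$.
\end{proof}

\subsection{Local $C^2$ a priori estimate}

\begin{prop}\label{C2}
Let $\phi,\psi$ be potentials with $\MA(\phi)=e^{H-t\psi}\oo^n$, where $t\in[0,1]$. Suppose that $\{f_\phi\le a+2\}$ lies in a compact set $K$ on which $|\phi|$, $|\psi|$, $|f_\phi|$, $|f_\psi|$, and the $C^2$-norm of $H$ are at most $N$. Then $C^{-1}\oo\le\omega_\phi\le C\oo$ on $\{f_\phi\le a\}$, with $C=C(a,K,N)$.
\end{prop}
\begin{proof}
Write $f=f_\phi$, $\Delta=\Delta_{\omega_\phi}$, and $\Delta_X=\Delta-V$. Applying $V$ and $\ddb$ to the logarithm of the equation gives, on $K$,
\[
|\Delta_Xf|\le C,\qquad \varrho:=\rho_{\omega_\phi}+\ddb f\le t\omega_\psi+C\oo .
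\]
We also have $\Delta_X(\psi-\phi)\ge\tr_{\omega_\phi}\omega_\psi-C$.

\emph{Step 1: the length of $X$.} Let $\xi=X^{1,0}$ and $w=|\xi|^2_{\omega_\phi}=|\partial f|^2=Vf$. Where $w>0$, choose a unitary frame with $e_1=\xi/|\xi|$, and put $A=(f_{i\bar\jmath})$. Since $\xi$ is holomorphic, $\Delta w=|A|^2-\operatorname{Ric}(\xi,\bar\xi)$. Also $|\partial w|^2=w\sum_i|A_{i\bar1}|^2$ and $V\log w=A_{1\bar1}$. Therefore
\[
\Delta_X\log w=\frac{|A|^2-\sum_i|A_{i\bar1}|^2}w-\varrho_{1\bar1}\ge\frac{(\tr A-A_{1\bar1})^2}{nw}-t\tr_{\omega_\phi}\omega_\psi-\frac Cw ,
\]
and $\tr A=w+O(1)$.

Let $d=a+2-f$ and $\beta=\max\{8n,4\sup d\}$. The function
\[
Q=\log w+t(\psi-\phi)+\beta\log d
\]
attains its maximum in $\{d>0,\ w>0\}$. At that point $VQ=0$, so $A_{1\bar1}=\beta w/d+O(1)$. If $w$ exceeds a uniform constant there, then $A_{1\bar1}-\tr A\ge\beta w/(2d)$, and
\[
0\ge\Delta_XQ\ge\frac{\beta^2w}{4nd^2}-\frac{\beta w}{d^2}-\frac Cd\ge\frac{\beta w}{d^2}-\frac Cd .
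\]
So in any case $w\le C$ at that point. Hence $Q\le C$, and $w\le C$ on $\{f\le a+1\}$.

\emph{Step 2: the trace.} Let $S=\tr_{\oo}\omega_\phi$. The Aubin-Yau inequality reads
\[
\Delta\log S\ge-S^{-1}\tr_{\oo}\rho_{\omega_\phi}-C\tr_{\omega_\phi}\oo,
\]
and $VS\le\tr_{\oo}\ddb f+CS$. As $\tr_{\oo}\alpha\le S\tr_{\omega_\phi}\alpha$ for $\alpha\ge0$, we obtain
\[
\Delta_X\log S\ge-t\tr_{\omega_\phi}\omega_\psi-C_0\tr_{\omega_\phi}\oo-C .
\]
Now let $d=a+1-f$ and
\[
Q=\log S+t(\psi-\phi)-(C_0+1)\phi+2n\log d .
\]
By Step 1, $\Delta_XQ\ge\tr_{\omega_\phi}\oo-Cd^{-2}$ on $\{d>0\}$. The ratio $\omega_\phi^n/\oo^n$ is bounded above and below on $K$. So at the maximum of $Q$ we have $S\le C(\tr_{\omega_\phi}\oo)^{n-1}\le Cd^{2-2n}$. Thus $Q\le C$, and the result follows.
\end{proof}

\subsection{Compactness}

\begin{corollary}\label{compact}
Let $\phi^k$ be potentials satisfying the hypotheses of Proposition \ref{C0} with uniform constants, and such that $\phi^k-j\ell\to+\infty$ for $j<k$. Suppose that $\MA(\phi^k)=e^{H_k-t_k\psi^k}\oo^n$, where $t_k\in[0,1]$, $\psi^k\in\{\phi^{k-1},\phi^k\}$, and $H_k$ is bounded in $C^\infty_{\rm loc}$. Then $(\phi^k)$ is bounded in $C^\infty_{\rm loc}$, and its limit points lie in $\cH$.
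\end{corollary}
\begin{proof}
The sub-mean value inequality and Proposition \ref{C0} bound $\phi^k$ locally. Since $\min\of\le f_\phi\le\phi_{[1]}-\phi$, the functions $f_{\phi^k}$ are locally bounded too. If $\ell(p)=1$, $s>0$, and $2N\le j<k$, then convexity gives
\[
f_{\phi^k}(\gamma_sp)\ge\frac{\phi^k_{[s]}(p)-\phi^k(p)}s\ge\frac{jb_{\min}}2-\max|\of|-\frac{C_j}s .
\]
Hence for each $a$, the sets $\{f_{\phi^k}\le a\}$ lie in a fixed compact set for large $k$. By Proposition \ref{C2}, the metrics $\omega_{\phi^k}$ are locally uniformly equivalent to $\oo$. Thus $\phi^k$ is bounded in $C^{1,\alpha}_{\rm loc}$ and $\omega_{\phi^k}^n/\oo^n$ in $C^\alpha_{\rm loc}$. For the complex Monge-Amp\`ere equation, a Laplacian bound and a positive H\"older continuous right-hand side give an interior $C^{2,\alpha'}$-bound \cite{W1}. Schauder estimates finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thmA}(i): The initial value of the path}\label{sec-Ai}

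\subsection{Existence}
Using cut-off functions, choose smooth positive invariant volume forms $\mu_k$ on $\oM$ with the same mass as $\MA(k\ell)$ and with $\mu_k\to\mu$ in $L^p$ and in $C^\infty_{\rm loc}(M)$.

There is a potential $\phi^k\in k\ell+C^\infty(\oM)$ with $\MA(\phi^k)=\mu_k$. This is the compact theorem (cf.\ \cite{Z}), and it follows by deforming $\MA(k\ell)$ linearly to $\mu_k$. Openness holds because the linearisation is a self-adjoint drift Laplacian. Closedness follows from Lemma \ref{ham}(ii), (P1), and Step 2 of Proposition \ref{C2} without the cut-off.

Normalise $\phi^k$ by $\max_{\{\ell\le1\}}\phi^k=0$. By \eqref{moment} and the lower bound on $f_{\phi^k}$, the functions $V\phi^k$ are bounded in $L^1_{\rm loc}$. Given a compact $K$, choose $s$ with $\gamma_{-s}K\subset\{\ell\le1\}$. On $K$ we then have
\begin{equation}\label{upper}
\phi^k\le\int_0^s|V\phi^k|\circ\gamma_{-s'}\,ds' .
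\end{equation}
By the sub-mean value inequality, $\phi^k$ is locally bounded above. In view of the normalisation, it is bounded in $L^1_{\rm loc}$. Corollary \ref{compact} now provides the solution.

\subsection{Uniqueness}
Suppose that $\MA(\phi)=\MA(\psi)$ with $\phi,\psi\in\cH$. Integrate \eqref{ibp} along the linear path from $\psi$ to $\phi$, with $G=G_i$ and $\eta=\arctan(\phi-\psi)$. As $i\to\infty$, the left-hand side tends to zero by dominated convergence. Hence $d(\phi-\psi)=0$.

\subsection{The case $p=1$}
Let $M=\C\times\P^1$ with coordinates $(z,w)$, and let $T=S^1$ rotate $z$. Fix a smooth positive invariant probability measure $\nu_0$. For $k\ge1$, let $\nu_k$ be a smooth invariant probability measure supported in $\{k\le|z|\le k+1,\ |w|\le\eps_k\}$, with $\eps_k<1$ to be chosen. Put $\mu=\sum_{k\ge0}2^{-k-1}\nu_k$.

Suppose that $\phi\in\cH$ solves $\MA(\phi)=\mu$, with $\max_{\{\ell\le1\}}\phi=0$. Since $\mu\ge\frac12\nu_0$, \eqref{moment} and \eqref{upper} bound $\phi$ above on compact sets, independently of $(\eps_k)$. By Lemma \ref{ham}, $\phi\ge-N$ for some $N>0$, and $\mu\le C\omega_\phi^2$. The Chern-Levine-Nirenberg inequality for $\log|w|$ gives
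\[
2^{-k-1}|\log\eps_k|\le C_k(1+N)^2,
\]
where $C_k$ depends only on $k$. If we choose $|\log\eps_k|=k2^{k+1}C_k$, then no $N$ satisfies this for all $k$. \qed

\section{Proof of Theorem \ref{thmA}(ii) and (iii): The continuity path}\label{sec-Aii}

From now on $M$ is Fano. By Lemma \ref{ham}(iii), $e^{-t(\phi-\pb)}\mb$ has bounded density with respect to $\oo^n$ for all $\phi\in\cH$ and $t\in[0,1]$. In particular, part (i) solves $(\ast_0)$. A solution of \eqref{path} satisfies
\begin{equation}\label{twisted}
\rho(\MA(\phi_t))=t\omega_{\phi_t}+(1-t)\omega,
\end{equation}
so there is none for $t>R(M,X)$. For $t\in(0,1]$ and a probability measure $\nu$, put
\[
L_t(\phi):=-\frac1t\log\int_Me^{-t(\phi-\pb)}\mb,\qquad\Ent(\nu):=\int_M\log\frac\nu\mb\,d\nu .
\]
Note that $L_t$ is non-increasing in $t$.

\subsection{A Moser-Trudinger inequality}
A \emph{subgeodesic} is a locally bounded invariant $\oo$-psh function $u_s$ on $\{0<s=\zeta+\bar\zeta<1\}\times M$ that does not depend on $\operatorname{Im}\zeta$.

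\begin{lemma}\label{prekopa}
Let $u_s$ be a subgeodesic, $t>0$, and $\mu'$ an invariant volume form with $\rho(\mu')\ge t\oo$. Then $-\log\int_Me^{-tu_s}\mu'$ is convex in $s$, provided it is finite.
\end{lemma}
\begin{proof}
Let $p\in M$ be a zero of $X$, and let $K_s(p)$ be the supremum of $|h(p)|^2/\int|h|^2e^{-tu_s}\mu'$ over holomorphic functions $h$. This is unchanged if we replace $M$ by an affine Zariski open neighbourhood of $p$ on which $K_M$ is trivial. On a Stein fibration with a psh weight, the logarithm of the fibrewise Bergman kernel is psh \cite[Section 2]{BP}. So $\log K_s(p)$ is convex.

Averaging $h$ over the closure of the flow of $JX$ preserves $h(p)$ and does not increase the norm. The average is constant along the flow of $X$, so its modulus attains a maximum and it is constant. Hence $K_s(p)^{-1}=\int e^{-tu_s}\mu'$.
\end{proof}

For $\psi,\phi\in\cH$, let $U_s=U_s(\psi,\phi)$ be the largest subgeodesic below $(1-s)\psi+s\phi$, and set $U_0=\psi$, $U_1=\phi$. By Lemma \ref{ham}(iii), $U_s\ge j\ell-C_j$ for all $j$. Because $U_s$ lies below the linear path, the convexity in Lemma \ref{prekopa} holds for $U_s$ on all of $[0,1]$.

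\begin{prop}\label{MT}
Let $t\in(0,1]$ and $\chi\in\cH$. Suppose that $\mu':=e^{t\chi}\MA(\chi)$ satisfies $\rho(\mu')\ge t\oo$ and $\mu'\le Ce^{C\ell}\oo^n$. Put $L'(u):=-\frac1t\log\int e^{-tu}\mu'$. Then for all $\psi,\phi\in\cH$ and $s\in[0,1]$,
\[
\limsup_{i\to\infty}\big((1-s)E_i(\psi)+sE_i(\phi)-E_i(\chi)\big)\le L'(U_s).
\]
In particular, $\limsup_i(E_i(\phi)-E_i(\chi))\le L'(\phi)$.
\end{prop}
\begin{proof}
Assume first that $\psi,\phi\ge\chi$. Let $E^j$ be the weighted energy on $\cP_j$, normalised by $E^j(P_j\chi)=0$. Fix $i$ and take $j$ large. Compute both energies along linear paths. The integrands are non-negative, so Lemma \ref{trunc}(i) gives $E_i(\phi)-E_i(\chi)\le E^j(P_j\phi)$, and likewise for $\psi$. Let $u_s$ be the weak geodesic in $\cP_j$ from $P_j\psi$ to $P_j\phi$. Then $P_j\chi\le u_s\le U_s$, and by (P4),
\[
(1-s)E_i(\psi)+sE_i(\phi)-E_i(\chi)\le E^j(u_s).
\]

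Fix $s$, and let $v_r$ be the weak geodesic from $v_0=P_j\chi$ to $v_1=u_s$. Its initial derivative $\dot v_0$ is bounded and non-negative. By \eqref{env}, $\MA(v_0)\le e^{-tv_0}\mu'$. Put $Z_j=\int e^{-tv_0}\mu'$. Then (P4) and Lemma \ref{prekopa} give
\[
E^j(u_s)\le\int\dot v_0\MA(v_0)\le Z_j\frac d{dr}\Big|_{r=0^+}L'(v_r)\le Z_j\Big(L'(U_s)+\frac1t\log Z_j\Big).
\]
As $j\to\infty$, $Z_j\to1$ by dominated convergence. This proves the claim in this case.

Since $\int G_i(f_\phi)\omega_\phi^n\to1$, adding constants extends the claim to $\psi,\phi\ge\chi-N$. In general, replace $\psi$ and $\phi$ by their regularised maxima with $\chi-N$. These lie in $\cH$, because the Hamiltonian of a regularised maximum is a convex combination of the two Hamiltonians. The left-hand side does not decrease, and the corresponding subgeodesics decrease to $U_s$ as $N\to\infty$.
\end{proof}

Now fix $0<t<t'<R(M,X)$ and $\chi\in\cH$ with $\rho(\MA(\chi))\ge t'\omega_\chi$. Set $E(\phi):=\limsup_i(E_i(\phi)-E_i(\chi))$.

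\begin{lemma}\label{transfer}
$E\le L_{t'}+C$ on $\cH$.
\end{lemma}
\begin{proof}
Write $e^{t'\chi}\MA(\chi)=e^{-(1-t')v}\om$. Then $\omega_v\ge0$, so $Vv\ge-C$ by Lemma \ref{ham}(i), and $v\ge-C\ell-C$. Thus Proposition \ref{MT} applies. With $K=\{\ell\le1\}$, it gives $\int_Ke^{-t'\phi}\oo^n\le Ce^{-t'E(\phi)}$.

We apply this to $\phi_{[s]}$ for $s\ge0$. The derivative of $E_i(\phi_{[s]})$ is $\int f_\phi G_i(f_\phi)\omega_\phi^n$, which is bounded independently of $i$ and $\phi$. Changing variables, we get
\[
\int_{\gamma_sK}e^{-t'\phi}\,\oo^n\le Ce^{Cs-t'E(\phi)} .
\]
On $\gamma_{s+1}K\setminus\gamma_sK$, Lemma \ref{ham}(iii) gives $e^{-(1-t')\pb}\om\le C_Ne^{-Ns}\oo^n$ for every $N$. Summing over $s\in\mathbb N$ proves the lemma.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{L1}
Let $t\in[t_0,1]$ with $t_0>0$. Let $\phi^k\in\cH$, $k\ge0$, satisfy
\[
\MA(\phi^{k+1})=\nu_k:=e^{-t(\phi^k-\pb)}\mb,\qquad\Ent(\nu_k)\le N.
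\]
Then $(\phi^k)$ is bounded in $L^1_{\rm loc}$ in terms of $t_0$, $N$, and local upper bounds on $\phi^0$. If the sequence is constant, the bound depends only on $t_0$ and $N$.
\end{lemma}
\begin{proof}
The negative parts are bounded in $L^1_{\rm loc}$ because $\nu_k$ has mass one. By uniform integrability, the set $\{\nu_k\ge\frac12\mb\}$ has $\mb$-measure bounded below. So Lemma \ref{trunc}(ii) gives $\phi^k\le C$ on a fixed set $K=\{\ell\le c\}$.

Let $m_k(s)$ be the average of $\phi^k_{[s]}$ over $K$, so that $m_k(0)\le C$. For $0\le s\le S$, \eqref{moment} bounds $\int_{\gamma_sK}\exp(\frac12f_{\phi^{k+1}}-t\phi^k)\,\oo^n$. By Jensen's inequality,
\[
m_{k+1}'(s)\le2t\,m_k(s)+C_S .
\]
By induction on $k$, or by Gr\"onwall's inequality for a constant sequence, $m_k(s)\le C_S'e^{3s}$ on $[0,S]$. The sets $\gamma_sK$ exhaust $M$, so we are done.
\end{proof}

Let $\phi^0=\chi-L_t(\chi)$. Using part (i), define $\phi^{k+1}\in\cH$ by
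\[
\MA(\phi^{k+1})=\nu_k:=e^{-t(\phi^k-\pb)}\mb,\qquad L_t(\phi^{k+1})=0 .
\]
By concavity of $E_i$,
\[
E(\phi^{k+1})\ge E(\phi^k)+\int(\phi^{k+1}-\phi^k)\,d\nu_k=E(\phi^k)+\frac1t\int\log\frac{\nu_k}{\nu_{k+1}}\,d\nu_k .
\]
Passing to the limit in $i$ is legitimate, as the negative part of the integrand is integrable. By Pinsker's inequality, the last integral is at least $\frac12\|\nu_k-\nu_{k+1}\|_{L^1}^2$. With Lemma \ref{transfer} we obtain
\[
-L_t(\chi)\le E(\phi^k)\le L_{t'}(\phi^k)+C\le C .
\]
It follows that $\|\nu_k-\nu_{k+1}\|_{L^1}\to0$, and that $\nu_k/\mb$ is bounded in $L^{t'/t}(\mb)$. By Lemma \ref{L1} and Corollary \ref{compact}, a subsequence of $(\phi^k)$ converges to some $\phi\in\cH$. Since $\MA(\phi^k)-\nu_k\to0$, the limit solves \eqref{path}.

All bounds are uniform for $t$ in a compact subset of $(0,R(M,X))$. So continuity in $t$ will follow from uniqueness.

\subsection{Uniqueness}\label{sec-uni}
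Let $\psi,\phi$ be two solutions for the same $t\in(0,1]$. Proposition \ref{MT} applies with $\chi=\psi$ and with $\chi=\phi$, and $L'=L_t$ in both cases. It shows first that $E_i(\phi)-E_i(\psi)\to0$, and then that $L_t(U_s)\ge0$. By convexity, $L_t(U_s)=0$. So $\nu_s:=e^{-t(U_s-\pb)}\mb$ is a probability measure for every $s\in[0,1]$.

\begin{lemma}\label{rigid}
If $\int\eta\,d\nu_s$ is affine on $[0,1]$ for every invariant $\eta\in C_c^\infty(M)$, then $\phi=\psi$.
\end{lemma}
\begin{proof}
The hypothesis gives $U_s=-\frac1t\log((1-s)e^{-t\psi}+se^{-t\phi})$. As this is a smooth subgeodesic,
\[
|\partial\dot U_0|^2_{\omega_\psi}\le\ddot U_0=t\dot U_0^2 .
\]
The function $\dot U_0=\frac1t(1-e^{t(\psi-\phi)})$ has a zero, because $\nu_0$ and $\nu_1$ have equal mass. By Gr\"onwall's inequality along paths, it vanishes identically.
\end{proof}

If $t<1$, then $\rho(e^{t\pb}\mb)=t\oo+(1-t)\omega>t\oo$. So Lemma \ref{prekopa} applies to $(1+\eps\eta)e^{t\pb}\mb$ for small $|\eps|$. Thus $-\log(1+\eps\int\eta\,d\nu_s)$ is convex in $s$ for small $\eps$ of either sign. Dividing by $|\eps|$ and letting $\eps\to0$, we see that $\int\eta\,d\nu_s$ is affine. This completes the proof of (ii).

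\subsection{Convergence as $t\to1$}
Suppose that $(\ast_1)$ has a solution. Then $R(M,X)=1$ by \eqref{twisted}. Assume that $\pb$ has polynomial growth. Let $\psi,\phi$ be any two solutions of $(\ast_1)$, possibly equal, and let $\nu_s=e^{-U_s}\om$ as in Section \ref{sec-uni}. The growth assumption makes $\Ent(\nu_s)=\int(\pb-U_s)\,d\nu_s$ finite.

For $t<1$, put $e(t):=\Ent(\MA(\phi_t))$. Then
\[
\tfrac{1-t}t\Ent(\nu_s)\ge L_t(U_s)\ge\limsup_i(E_i(\psi)-E_i(\phi_t))\ge-L_1(\phi_t)\ge\tfrac{1-t}te(t).
\]
The outer inequalities are Jensen's. The inner ones are Proposition \ref{MT} with $\chi=\phi_t$ and with $\chi=\psi$. Hence
\begin{equation}\label{entropy}
e(t)\le\Ent(\nu_s)\qquad\text{for all }t\in(0,1),\ s\in[0,1].
\end{equation}
By Lemma \ref{L1} and Corollary \ref{compact}, now in case (b) of Proposition \ref{C0}, the family $(\phi_t)$ is precompact as $t\to1$. Its limit points solve $(\ast_1)$.

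Take $\psi,\phi$ to be two limit points. By lower semicontinuity of the entropy and \eqref{entropy}, $\Ent(\nu_s)\ge\max\{\Ent(\nu_0),\Ent(\nu_1)\}$. On the other hand, for $\eta$ as above and small $|\eps|$, the function
\[
\Ent(\nu_s)+\eps\int\eta\,d\nu_s=\lim_{r\downarrow0}\,-\frac1r\log\int e^{-(1-r)U_s-r(\pb+\eps\eta)}\om
\]
is convex by Lemma \ref{prekopa}. Taking $\eps=0$ shows that $\Ent(\nu_s)$ is constant. Then $\int\eta\,d\nu_s$ is affine, and $\phi=\psi$ by Lemma \ref{rigid}. This proves (iii). \qed

\section{Proof of Theorem \ref{thmB}(i): Construction of a background metric}\label{sec-back}

Write $Y=\nabla f_D$. On $\{z\ne0\}$, the function $\widehat f=y+f_D$ is a Hamiltonian of $JX$ for $\widehat\omega$, and $\rho(e^{-\widehat f}\widehat\omega^n)=\widehat\omega$. Define $\widehat\phi$ by $e^{-\widehat\phi}\om=e^{-\widehat f}\widehat\omega^n$. Then $\omega_{\widehat\phi}=\widehat\omega$, so $f_{\widehat\phi}-\widehat f$ is constant. Integrating along the flow gives $\widehat\phi=y+O(\log y)$.

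Choose $C$ with $\widehat\phi-C<-2$ on $\{1\le|z|\le2\}$. Let $\pb$ be $0$ on $\{|z|\le2\}$, and the regularised maximum of $0$ and $\widehat\phi-C$ on $\{|z|\ge1\}$. Then $\pb\in\cH$, and $\pb=\widehat\phi-C$ outside a compact set. There $\omega=\widehat\omega$ and $F$ is constant. Finally, add a constant to normalise $\mb$. \qed

\section{Proof of Theorem \ref{thmB}(ii) and (iii): Asymptotics}\label{sec-asy}

Fix $t\in[0,1]$ and a solution $\varphi$ of \eqref{path}. Constants in this section may depend on both.

\subsection{Functionals on the fibre}
Let $\cH_D$ be the set of smooth $JY$-invariant K\"ahler potentials for $\omega_D$. Put
\[
\MA_D(v):=e^{-f_D-\frac Y2\cdot v}(\omega_D+\ddb v)^{n-1},\qquad\mu_D:=\MA_D(0),
\]
normalised to have mass one. As in Lemma \ref{ham}(ii), $|Y\cdot v|\le C$ on $\cH_D$. Let $E_D$ be the weighted energy with $E_D(0)=0$. Set
\[
L(v)=L^D_t(v):=-\frac1t\log\int_De^{-tv}\mu_D,\qquad\lambda_v:=e^{t(L(v)-v)}\mu_D,
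\]
where $L(v):=\int v\,d\mu_D$ if $t=0$.

If $t=1$, let $\cG$ be the identity component of the group of automorphisms of $D$ preserving $Y$. If $t<1$, let $\cG$ be trivial. It acts on $\cH_D$ by $e^{-g\cdot v}\mu_D=g^*(e^{-v}\mu_D)$. This action preserves $L$ and $E_D$, and $\MA_D(g\cdot v)=g^*\MA_D(v)$.

We use the following facts about the compact soliton $D$. The functional $L^D_1-E_D$ is non-negative, and among bounded potentials it vanishes exactly on the orbit of the constants under the automorphism group above \cite{TZ,BWN}. It is coercive modulo this group: an upper bound for $(L^D_1-E_D)(v)$ bounds the energy of $g\cdot v-\max g\cdot v$ for some $g$ \cite[Section 8]{DR}. Each $L^D_t$ is convex along weak geodesics \cite{Bern}. Finally, the non-zero eigenvalues of $-(\Delta_{\omega_D}-\frac Y2)$ on $JY$-invariant functions are at least $1$, and eigenfunctions with eigenvalue $1$ have holomorphic gradient \cite{TZ}.

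\begin{lemma}\label{fibre}
We have $L\ge E_D$. Moreover:
\begin{enumerate}
\item If $v\in\cH_D$ and $L(v)-E_D(v)\le N$, then there is $g\in\cG$ such that $\int e^{-A(g\cdot v-\max g\cdot v)}\mu_D\le C(N,A)$ for every $A$.
\item Let $v_\infty$ be bounded, invariant, and $\omega_D$-psh. Suppose that
\[
E_D(v)-\int v\,d\lambda_{v_\infty}\le E_D(v_\infty)-\int v_\infty\,d\lambda_{v_\infty}\qquad\text{for all }v\in\cH_D.
\]
Then $v_\infty\in\cG\cdot0+\R$.
\item If $v\in\cH_D$, $v\ge-N$, and $L(v)\le N$, then $|v|\le\Omega(N)$, where $\Omega(N)<\infty$ and $\Omega(N)\to0$ as $N\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Jensen's inequality, $L\ge L_1^D\ge E_D$. For $t<1$ the first inequality is strict unless $v$ is constant.

(i) By (P2), it suffices to bound the energy. For $t=1$ this is coercivity. For $t<1$, assume that $\max v=0$. Then $L^D_\alpha(v)\ge-C$ for some fixed small $\alpha>0$, which settles the case $t\le\alpha$. Otherwise write $t=(1-\theta)\alpha+\theta$, with $\theta<t$. H\"older's inequality gives $tL(v)\ge\theta E_D(v)-C$. So $(1-\theta/t)(-E_D(v))\le N+C$, and $-E_D(v)$ is comparable to the energy.

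(ii) By decreasing approximation, the hypothesis holds for bounded $v$. Apply it along the weak geodesic $v_s$ from $v_\infty$ to $0$, and let $s\to0$. This gives $-E_D(v_\infty)\le\frac d{ds}|_{0^+}L(v_s)\le-L(v_\infty)$. Hence $L(v_\infty)=L_1^D(v_\infty)=E_D(v_\infty)$, which proves the claim.

(iii) We have $\int e^{-v}\mu_D\ge e^{-N}$ and $e^{-v}\le e^N$. By $L^1$-compactness of $v-\max v$, this bounds $\max v$. If $N\to0$, any $L^1$-limit is non-negative with $\int e^{-v}\mu_D\ge1$, hence is zero. Hartogs' lemma then gives $\max v\to0$.
\end{proof}

\subsection{The Legendre transform}
On the end, regard $\varphi$ as a function on $[\tau_0,\infty)\times D$, and denote $\partial_\tau$ by a dot. By adding to $\varphi$ a constant if $t>0$, or a multiple of $\tau$ if $t=0$, we may assume that $F=0$ there. Put
\[
\Phi:=y+\varphi,\qquad x:=\dot\Phi,\qquad\Psi:=y+t\varphi-\tau .
\]
Then $\ddot\Phi>0$. Since the Hamiltonian is proper and $Y\cdot\varphi$ is bounded, $x\to\infty$ uniformly. So for $x\ge x_0$, with $x_0\ge3$ large, we can use $x$ as a coordinate in place of $\tau$. Define $u$ on $[x_0,\infty)\times D$ by
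\[
x-x\log x+u=\min_\tau(\Phi-x\tau).
\]
We denote $\partial_x$ by a prime and write $u(x)$ for the restriction to $\{x\}\times D$. Then $\tau=\log x-u'$, and $1/\ddot\Phi=\tau'=(1-xu'')/x>0$.

On $D$ we have $\ddb u=\ddb\Phi-\ddot\Phi^{-1}i\partial\dot\Phi\wedge\bar\partial\dot\Phi$. So $\omega_D+\ddb u(x)$ is the Schur complement of $\ddot\Phi$ in $\widehat\omega+\ddb\varphi$. Hence $u(x)\in\cH_D$, and \eqref{path} becomes
\begin{equation}\label{meas}
e^{-x}\MA_D(u)\,dx=e^{-\Psi}\mu_D\,d\tau .
\end{equation}
Substituting $y=xe^{-u'}$ and $\Phi=u+x-xu'$ gives
\begin{equation}\label{Bdef}
e^{-\Psi}=xe^{-x}e^{B(x,u')-tu},\qquad B(x,p):=(1-t)x(1-e^{-p})+(tx-1)p .
\end{equation}
So the equation also reads
\begin{equation}\label{leg}
\log\frac{\MA_D(u)}{\mu_D}+tu=B(x,u')+\log(1-xu'').
\end{equation}
The function $B$ is concave in $p$, and $B(x,p)\le(x-1)p$. Also $\dot\Psi=B_p(x,u')$. Equation \eqref{leg} is preserved by $\cG$.

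Our barriers are localised by the function $\beta_c(x):=c^{-3/4}(\sqrt c-\sqrt{c-x})$ on $[0,c]$. For large $c$,
\begin{equation}\label{beta}
0\le\beta_c\le c^{-1/4},\qquad\beta_c'>0,\qquad\beta_c'(c^-)=+\infty,\qquad\log(1+x\beta_c'')\le\tfrac12x\beta_c' .
\end{equation}
To check the last inequality, let $d=c-x$ and $Z=x\beta_c'$, so that $x\beta_c''=Z/(2d)$. The case $d\ge1$ is clear. If $d<1$, then $Z$ is large and $1/d\le Z^2$.

\subsection{A first growth estimate}
Let $\bar t:=\max\{t,\frac12\}$.

\begin{lemma}\label{growth}
$|u|\le Cx^{\bar t}$ and $|u'|\le Cx^{(\bar t-1)/2}$.
\end{lemma}
\begin{proof}
Let a bar denote the $\mu_D$-average at fixed $\tau$. By \eqref{meas}, the function $I(\tau):=\int_Dx^{-2}e^{x-\Psi}\mu_D$ is integrable near $\tau=\infty$. Jensen's inequality gives $\bar x-2\log\bar x-\bar\Psi\le\log I\le I$, so that
\[
\dot{\bar\varphi}\le t\bar\varphi+2\log\bar x+I .
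\]
Using $2\log\bar x\le\frac12\bar x+C$ and $\bar x=y+\dot{\bar\varphi}$, we first get $\bar\varphi\le Ce^{3\tau}$. By convexity of $\bar\Phi$, $\log\bar x\le C\tau$. The displayed inequality now gives $\bar\varphi\le Cy^{\bar t}$. Since $\max_D\varphi\le\bar\varphi+C$ and $u(x)\le\varphi|_{\tau=\log x}$, we obtain $u\le Cx^{\bar t}$.

For the lower bound, let $\Xi:=(x-1)^{\bar t}-1$. This is positive and concave, and $(x-1)\Xi'-t\Xi\ge\frac12$. Choose $\eta_0\ge1$ with $u+\eta_0\Xi>0$ at $x_0$. For large $c$, let $\eta$ be minimal such that $u+\eta(\Xi+\beta_c)\ge0$ on $[x_0,c]\times D$. Suppose that $\eta>\eta_0$. Then equality holds at a point with $x_0<x<c$, the value $x=c$ being excluded by \eqref{beta}. At this point $\MA_D(u)\ge\mu_D$, and \eqref{leg} gives
\[
0\le\log(1+\eta x\beta_c'')-\eta\big(\tfrac12+(x-1)\beta_c'-t\beta_c\big).
\]
As $\log(1+\eta s)\le\eta\log(1+s)$, the right-hand side is negative by \eqref{beta}. So $\eta\le\eta_0$, and letting $c\to\infty$ gives $u\ge-\eta_0\Xi$.

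Finally, $u''<1/x$ implies $u(x+h)\le u(x)+hu'(x)+h^2/x$ for $|h|\le x/2$. Take $h=\pm\frac12x^{(1+\bar t)/2}$.
\end{proof}

Consequently, there is $\eps\in(0,1]$ such that
\begin{equation}\label{Bp}
B_p(x,p)=x(1+O(x^{-\eps}))\qquad\text{whenever }|p|\le Cx^{(\bar t-1)/2}.
\end{equation}
For $t=1$ we simply have $B_p=x-1$.

\subsection{Almost monotonicity of the Ding functional}
Let $\kappa_a$ be the probability measure $a^{-1}(x-1)e^{a-x}dx$ on $[a,\infty)$, and put
\[
\nu_a:=\int\MA_D(u(x))\,d\kappa_a(x).
\]

\begin{prop}\label{mono}
The function $(L-E_D)(u(a))$ is bounded, and
\[
\int_{x_0}^\infty\|\nu_a-\lambda_{u(a)}\|_{L^1}^2\,\frac{da}a<\infty .
\]
Moreover, $B\big(a,\frac d{da}L(u(a))\big)\le tL(u(a))+o(1)$ as $a\to\infty$.
\end{prop}
\begin{proof}
By \eqref{meas} and \eqref{Bp}, over each point of $D$ we have
\begin{equation}\label{expo}
\MA_D(u)\,d\kappa_a=(1+O(a^{-\eps}))\,a^{-1}e^ae^{-\Psi}\mu_D\,d\Psi .
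\end{equation}
Integrating and using \eqref{Bdef},
\begin{equation}\label{nu}
\nu_a=(1+O(a^{-\eps}))\,e^{B(a,u'(a))-tL(u(a))}\lambda_{u(a)} .
\end{equation}
Now $\frac d{da}L(u(a))=\int u'(a)\,d\lambda_{u(a)}$, and $e^{B(a,p)}$ is convex in $p$ on the range in \eqref{Bp} for large $a$. So the last claim follows from \eqref{nu} by Jensen's inequality.

Let $\overline E(a):=\int E_D(u(x))\,d\kappa_a$. Since $u'$ is bounded, so is $\overline E(a)-E_D(u(a))$. Differentiating and integrating by parts,
\[
\overline E'(a)=\int\Big(1-\frac{x-a}{a(x-1)}\Big)\frac d{dx}E_D(u(x))\,d\kappa_a=\iint u'\MA_D(u)\,d\kappa_a+O(a^{-2}).
\]
Write $u'(x)=u'(a)+\log(x/a)-(\tau(x)-\tau(a))$. The second term has integral $1/a$. By \eqref{Bp}, $\tau(x)-\tau(a)\le(1+Ca^{-\eps})(\Psi(x)-\Psi(a))/a$. By \eqref{expo}, this has integral at most $(1+Ca^{-\eps})/a$. The leading terms cancel, and we are left with
\begin{equation}\label{dD}
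\frac d{da}\big(L(u(a))-\overline E(a)\big)\le-\int u'(a)\,d(\nu_a-\lambda_{u(a)})+Ca^{-1-\eps}.
\end{equation}

Let $h:=\log(\nu_a/\lambda_{u(a)})$. Both measures have mass one, so by \eqref{nu} there is a value $p_0$ of $u'(a)$ with $B(a,p_0)-tL(u(a))=O(a^{-\eps})$. Then \eqref{Bp} and \eqref{nu} give
\[
a(u'(a)-p_0)=h+O\big(a^{-\eps}(1+|h|)\big).
\]
Since $h$ has the same sign as $\nu_a-\lambda_{u(a)}$, for large $a$ the right-hand side of \eqref{dD} is at most
\[
-\frac1{2a}\int h\,d(\nu_a-\lambda_{u(a)})+Ca^{-1-\eps}\le-\frac1{2a}\|\nu_a-\lambda_{u(a)}\|^2_{L^1}+Ca^{-1-\eps}.
\]
Integrate in $a$ and use $L\ge E_D$.
\end{proof}

\subsection{$C^0$-estimate}
Given a large $a$ and $g\in\cG$, let $k$ solve
\[
B(x,k')=tk\quad\text{on }[a,2a],\qquad k(a)=\max_Dg\cdot u(a),
\]
and put $\tilde u:=g\cdot u-k$. If $t=1$, then $k$ is a multiple of $x-1$. If $t<1$, then $k=O(a^{\bar t})$, and both $k'$ and $xk''$ are $O(a^{\bar t-1})$. In either case, as $a\to\infty$,
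\[
b(x):=B_p(x,k')=x(1+o(1)),\qquad\eps_a:=a^{-1/4}+\sup|xk''|\to0 .
\]
By Proposition \ref{mono}, $x(1+o(1))\frac d{dx}L(\tilde u)\le tL(\tilde u)+o(1)$. As $\max\tilde u(a)=0$, it follows that
\begin{equation}\label{Lup}
L(\tilde u(x))\le o(1)\qquad\text{on }[a,2a].
\end{equation}

\begin{lemma}[Comparison]\label{comp}
Let $c\in(a,2a]$. Let $v$ be continuous on $[a,c]\times D$, smooth for $x>a$, and convex in $x$, with $v(x)\in\cH_D$. Suppose that $v(a)\le\tilde u(a)$ and that
\[
bv'+\eps_a\le\log\frac{\MA_D(v)}{\mu_D}+tv\qquad\text{for }x>a.
\]
Then $\tilde u\ge v-a^{-1/4}$ on $[a,c]\times D$.
\end{lemma}
\begin{proof}
If not, then for some $\eta>0$ the function $\tilde u-v+\beta_c+\eta(x-\frac a2)$ has minimum zero, attained at a point with $a<x<c$. By \eqref{leg} and concavity of $B$,
\[
\log\frac{\MA_D(\tilde u)}{\mu_D}+t\tilde u\le b\tilde u'+\log(1-xk''-x\tilde u'').
\]
At the minimum, $\MA_D(\tilde u)\ge\MA_D(v)$, $\tilde u'=v'-\beta_c'-\eta$, and $-\tilde u''\le\beta_c''$. With the hypothesis and \eqref{beta}, this gives
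\[
(b-\tfrac x2)\beta_c'+\eta(b-x+\tfrac a2)\le0,
\]
which is false for large $a$.
\end{proof}

\begin{lemma}\label{barrier}
The following hold for large $a$.
\begin{enumerate}
\item If $\tilde u(a)\ge-\delta$, then $\tilde u\ge-5\delta-6\eps_a$ on $[a,2a]\times D$.
\item Let $h\in(0,\frac16]$, and let $Z\ge1$ be the $\omega_D^{n-1}$-average of $e^{-3\tilde u(a)/h}$. Using \cite{Y}, let $v_1$ solve
\[
(\omega_D+\ddb v_1)^{n-1}=Z^{-1}e^{-3\tilde u(a)/h}\omega_D^{n-1},\qquad\max v_1=0 .
\]
Then $\tilde u((1+h)a)\ge v_1-C_0h(1+\log Z)-a^{-1/4}$, where $C_0$ depends only on $(D,\omega_D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma \ref{comp} to $v=-3(\delta+\eps_a)(x-\frac a2)/a$.

For (ii), let $c=(1+h)a$, $\theta=(x-a)/(ha)$, $N=C_0(1+\log Z)$, and
\[
v=(1-\theta)\tilde u(a)+\theta v_1-Nh\sqrt\theta .
\]
Since $\tilde u(a)\le0$, $v_1\le0$, and $Y\cdot v$ is bounded,
\begin{align*}
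\log\frac{\MA_D(v)}{\mu_D}&\ge(n-1)\log\theta-\frac3h\tilde u(a)-\log Z-C,\\
tv&\ge\tilde u(a)+v_1-\frac N6,\qquad bv'\le v_1-\frac2h\tilde u(a)-\frac N{3\sqrt\theta}.
\end{align*}
So Lemma \ref{comp} applies once $N/(6\sqrt\theta)\ge(n-1)|\log\theta|+\log Z+C+1$ on $(0,1]$. This holds for large $C_0$.
\end{proof}

\begin{prop}\label{unif}
$\delta(x):=\inf_{g\in\cG}\osc_Dg\cdot u(x)\to0$ as $x\to\infty$.
\end{prop}
\begin{proof}
\emph{Step 1: $\delta$ is bounded.} Given a large $a$, choose $g$ by Proposition \ref{mono} and Lemma \ref{fibre}(i), and take $h=\frac16$. Then $Z$ is bounded, and so is $v_1$ by (P1). Lemma \ref{barrier}(ii), \eqref{Lup}, and Lemma \ref{fibre}(iii) give $\delta(7a/6)\le C$.

\emph{Step 2: $\osc_Du'(x)\to0$.} Choose $g$ with $\tilde u(a)\ge-C$. By Lemma \ref{barrier}(i), \eqref{Lup}, and Lemma \ref{fibre}(iii), $|\tilde u|\le C$ on $[a,2a]\times D$. As $\tilde u''\le2/x$, we get $|\tilde u'(3a/2)|\le Ca^{-1/2}$. Finally, $\osc_Du'=\osc_D\tilde u'$.

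\emph{Step 3: the limit.} Let $x_i\to\infty$, and fix $h_0\in(0,\frac1{12}]$. By Proposition \ref{mono}, we can write $x_i=(1+h_i)a_i$ with $h_i\in[h_0,2h_0]$ and $\|\nu_{a_i}-\lambda_{u(a_i)}\|_{L^1}\to0$. Choose $g_i$ so that $w_i:=g_i\cdot u(a_i)-\max g_i\cdot u(a_i)$ is uniformly bounded. Along a subsequence, $w_i\to v_\infty$ in $L^1$.

For $v\in\cH_D$ and $x\ge a_i$, concavity and monotonicity of $E_D$ give
\[
E_D(v)-E_D(w_i)\le\int(v-w_i)\,g_i^*\MA_D(u(x))+\osc_D(u(x)-u(a_i)).
\]
Integrate against $\kappa_{a_i}$. The last term contributes $o(1)$ by Step 2, and $g_i^*\nu_{a_i}\to\lambda_{v_\infty}$ in $L^1$. By upper semicontinuity of $E_D$, the limit $v_\infty$ satisfies the hypothesis of Lemma \ref{fibre}(ii). After composing the $g_i$ with a fixed element of $\cG$, we may thus assume that $v_\infty$ is constant. By Hartogs' lemma, $v_\infty=0$.

Now apply Lemma \ref{barrier}(ii) with $a=a_i$ and $h=h_i$. We have $Z\to1$, and $v_1\to0$ uniformly by (P1). So $\tilde u(x_i)\ge-3C_0h_0$ for large $i$. By \eqref{Lup} and Lemma \ref{fibre}(iii), $\delta(x_i)\le2\Omega(3C_0h_0)$ along the subsequence. Since $(x_i)$ and $h_0$ were arbitrary, $\delta\to0$.
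\end{proof}

\subsection{Estimates on higher derivatives}

\begin{prop}\label{smooth}
Let $\tau_i\to\infty$. There are $g_i\in\cG$ and functions $p_i(\tau)$ such that $g_i\cdot\varphi-p_i$ tends to zero with all derivatives on $\{|\tau-\tau_i|\le\frac1{100}\}\times D$. If $t<1$, then $p_i=A_iy^t$ with $|A_i|e^{t\tau_i}\le Ce^{\bar t\tau_i}$. If $t=1$, then $p_i=(e^{c_i}-1)y-c_i$ with $c_i$ bounded.
\end{prop}
\begin{proof}
Choose $a$ so that $x=\frac32a$ at some point of $\{\tau_i\}\times D$. By Proposition \ref{unif}, Lemma \ref{barrier}(i), \eqref{Lup}, and Lemma \ref{fibre}(iii), we can choose $g_i$ so that $\tilde u\to0$ uniformly on $[a,2a]\times D$. Then $\tilde u'\to0$ for $1.1a\le x\le1.9a$. Since $\tau=\log x-u'$, this region contains $\{|\tau-\tau_i|\le\frac1{10}\}$.

Now $\Phi=\max_x(x-x\log x+u+x\tau)$. So on this set $g_i\cdot\varphi-\varphi_k\to0$ uniformly, where $\varphi_k(\tau)$ is the function whose transform is $k$. If $t=1$, then $k=c_i(x-1)$, with $c_i$ bounded by Lemma \ref{growth}, and $\varphi_k=p_i$. If $t<1$, then $\varphi_k=O(a^{\bar t})$, and \eqref{Bdef} gives $\dot\varphi_k-t\varphi_k=k'=o(1)$. So $\varphi_k=A_iy^t+o(1)$. Set $c_i=0$ in this case.

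As in \cite{CCD}, we make the equation parabolic by pulling back along the flow. Use the flat coordinate $\mathsf z=e^{\zeta+c_i/2}$, and let $W$ be the function $g_i\cdot\varphi-p_i$ evaluated at $\tau=s+\zeta+\bar\zeta$. Then
\[
\partial_sW=\log\frac{\big((1+\eta_i)e^s\,i\,d\mathsf z\wedge d\bar{\mathsf z}+\omega_D+\ddb W\big)^n}{\big(e^s\,i\,d\mathsf z\wedge d\bar{\mathsf z}+\omega_D\big)^n}-\frac Y2\cdot W+tW .
\]
Here $\eta_i=0$ if $t=1$, and $\eta_i=A_it^2(e^s|\mathsf z|^2)^{t-1}$ if $t<1$.

On parabolic cylinders of a fixed size, $\eta_i\to0$ smoothly. By the implicit function theorem, the same equation therefore has local solutions $W_i^0(s,\mathsf z)$ tending smoothly to zero. The small perturbation theorem \cite[Corollary 1.2]{W2} applies to parabolic equations that are smooth and uniformly parabolic near a given smooth solution. It states that any solution sufficiently $C^0$-close to the given one is $C^2$-close to it and uniformly $C^{2,\alpha}$ in the interior. We apply it to $W$ and $W_i^0$. Schauder estimates and interpolation then show that $W\to0$ with all derivatives.
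\end{proof}

\subsection{Weighted estimates}
Let $\omega_\tau:=\omega_D+\ddb\varphi(\tau)$, a K\"ahler form on $D$. Taking the other Schur complement, we write \eqref{path} as
\begin{equation}\label{flow}
\dot\varphi=\log\frac{\MA_D(\varphi)}{\mu_D}+t\varphi+\log\frac Qy,\qquad Q:=y+\ddot\varphi-|\partial\dot\varphi|^2_{\omega_\tau}.
\end{equation}
By Proposition \ref{smooth}, $\omega_\tau\to\omega_D$ smoothly modulo $\cG$. For $j\ge1$, $\partial_\tau^j\varphi$ is $O(y^{\bar t})$ and differs from a function of $\tau$ by $o(1)$ in every $C^m(\omega_\tau)$. Also $Q$ is comparable to $y$. So $\log Q$ differs from a function of $\tau$ by $O(y^{-1})$ in these norms.

We use interpolation in the following form. If all derivatives of a function are bounded and its $L^2(D)$-norm is $O(y^{-\delta})$, then all its derivatives are $O(y^{-\delta'})$ for every $\delta'<\delta$.

\begin{lemma}\label{expconv}
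For some $\delta>0$, $\omega_\tau$ converges smoothly at rate $y^{-\delta}$ to a soliton $\omega_D'$ with vector field $Y$. If $t<1$, then $\omega_D'=\omega_D$.
\end{lemma}
\begin{proof}
Let $h:=\log(\MA_D(\varphi)/\lambda_\varphi)$. This tends to zero in every $C^m(\omega_\tau)$. Let $N(\tau)^2$ be its variance with respect to $\MA_D(\varphi)$. Its mean is $O(N^2)$, because $\int e^{-h}\MA_D(\varphi)=1$. Modulo functions of $\tau$, \eqref{flow} gives
\[
\dot\varphi=h+O(y^{-1}),\qquad\dot h=\big(\Delta_{\omega_\tau}-\tfrac Y2+t\big)h+O(y^{-1}).
\]

We claim that $\int|\partial h|^2\MA_D(\varphi)\ge(\Lambda_t-o(1))N^2$. For $t<1$ this is the Poincar\'e inequality. For $t=1$ the claim is $\cG$-invariant, so we may assume that $\omega_\tau$ is close to $\omega_D$. Let $e$ be a unit eigenfunction for $\omega_D$ with eigenvalue $1$. The flow of $\nabla e$ lies in $\cG$ and so preserves $L-E_D$. Differentiating along this flow gives
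\[
\int\big(e+\tfrac12\nabla e\cdot\varphi\big)(1-e^{-h})\MA_D(\varphi)=0 .
\]
Hence $\int eh\,d\mu_D=o(N)$, and the claim follows.

Therefore
\[
\frac d{d\tau}N^2\le-2(\Lambda_t-t-o(1))N^2+Cy^{-1}N,
\]
so $N$ decays exponentially in $\tau$. By interpolation, so does $\partial_\tau\omega_\tau=\ddb\dot\varphi$ in every $C^m(\omega_\tau)$, at a fixed rate. Integrating in $\tau$ gives the limit $\omega_D'$. It is $\omega_D$ if $t<1$, and it is a soliton if $t=1$ because $h\to0$.
\end{proof}

If $t=1$, we now replace $\omega_D$ by $\omega_D'$ and subtract the corresponding potential from $\varphi$. This preserves \eqref{flow} and $\Lambda_1$. Write $\varphi=\bar\varphi(\tau)+\varphi^\perp$, where $\bar\varphi$ is the $\mu_D$-average. By Lemma \ref{expconv} and interpolation, $\varphi^\perp=\cO(y^{-\delta})$ for some $\delta>0$.

If $t<1$, then $\bar\varphi=\cO(y^{\bar t})$ with $\bar t<1$. If $t=1$, then \eqref{flow} gives $\dot{\bar\varphi}-\bar\varphi=\cO(1)$. So $\bar\Phi=cy+\cO(1)$, and $c>0$ because $x$ is comparable to $y$. Replacing $y$ by $cy$ and $\varphi$ by $\Phi-cy+\log c$ preserves \eqref{flow} and makes $\bar\varphi=\cO(1)$.

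In all cases, whenever $\varphi^\perp=\cO(y^{-\delta})$, equation \eqref{flow} reads
\begin{equation}\label{lin}
\dot\varphi-\big(\Delta_{\omega_D}-\tfrac Y2+t\big)\varphi=\log(1+y^{-1}\ddot{\bar\varphi})+\cO(y^{-\delta_1}),\qquad\delta_1:=\min\{2\delta,1+\delta\}.
\end{equation}
We project onto eigenspaces. The part of $\varphi^\perp$ with eigenvalues at least $\Lambda_t$ is estimated in $L^2(D)$ by Duhamel's formula. If $t=1$, there may also be a part with eigenvalue $1$. It tends to zero and has derivative $O(y^{-\delta_1})$, so it is $O(y^{-\delta_1})$.

If $\delta_1\le\Lambda_t-t$, interpolation now gives $\varphi^\perp=\cO(y^{-\delta'})$ for all $\delta'<\delta_1$. Otherwise it gives $\varphi^\perp=y^{t-\Lambda_t}e+\cO(y^{-\delta'})$ for some $e$ in the $\Lambda_t$-eigenspace and some $\delta'>\Lambda_t-t$. After finitely many steps we reach
\[
\varphi^\perp=\cO(y^{t-\Lambda_t}).
\]

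Finally, the average of \eqref{lin} is
\[
\dot{\bar\varphi}-t\bar\varphi=\log(1+y^{-1}\ddot{\bar\varphi})+\cO(y^{t-\Lambda_t}).
\]
The right-hand side is $\cO(y^{-\delta})$ for some $\delta>0$. Hence $\bar\varphi=c_1y^t+\cO(y^{-\delta})$, with $c_1=0$ if $t=1$. In turn,
\[
y^{-1}\ddot{\bar\varphi}=c_1t^2y^{t-1}+\cO(y^{-1-\delta}).
\]
If $0<t<1$, then $\Lambda_t\ge1$, and we conclude that $\varphi=c_1y^t+\cO(y^{t-1})$. If $t\in\{0,1\}$, then $c_1t^2=0$. Each repetition of the argument then raises $\delta$ by one, until $\varphi=\mathrm{const}+\cO(y^{t-\Lambda_t})$.

\subsection{Completion of the proofs of Theorem \ref{thmB} and Corollary \ref{corC}}
Undoing the normalisation $F=0$ gives the expansions in Theorem \ref{thmB}(ii). They show that $\omega_{\phi_t}$ is uniformly equivalent to $\omega$, and so it is complete.

If \eqref{path} has a solution with $t<1$, then $\omega\ge c\,\omega_{\phi_t}$ for some $c\in(0,1)$. By \eqref{twisted}, $R(M,X)\ge t+c(1-t)>t$. This applies in particular to $t=0$. Together with Theorem \ref{thmA}(ii), it proves Theorem \ref{thmB}(iii).

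In Corollary \ref{corC}, take $T$ to be the full torus. Then $M$ is of cylindrical type by \cite{WZ1}. By \cite[Theorem 1.2]{CHTX}, it carries a complete toric soliton with vector field $X$, so $(\ast_1)$ has a solution. Theorems \ref{thmA} and \ref{thmB} now give the corollary. \qed

\end{document}
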